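\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}

\title{From the Kingman Coalescent to the Brownian Coalescent Point Process
by the Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Draw $n$ individuals from a population whose genealogy is the Kingman
coalescent, and condition the draw to fall within one family of depth $\eps$.
Lambert and Schertzer proved that, as $\eps\to0$, the rescaled genealogy of this
family converges to a Brownian coalescent point process, restricted to heights
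below $1$ and killed at an independent Gamma variable. We give a short proof of
their theorem, based on the strong law of large numbers and on the convergence of
geometric variables to exponential ones. We then recover their result on the
coalescence times of the sample. We also confirm their conjecture that the limit
is the same when the population is conditioned together with the sample.
\end{abstract}

\section{Introduction}

This note concerns the link between two models of genealogy. The \emph{Kingman
coalescent} \cite{K82} describes a large population of fixed size. The
\emph{Brownian coalescent point process} (CPP) \cite{P04} describes the survivors
of a critical branching process after a long time. Each can be drawn as a
\emph{comb} \cite{LUB17}: individuals are points of an interval carrying vertical
teeth, and the coalescence time of two individuals is the height of the tallest
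tooth between them.

Lambert and Schertzer \cite{LS19} found the second model inside the first. They
require a sample of size $n$ to have a common ancestor at depth $\eps$, and study
all the living descendants of that ancestor. They distinguish two ways of imposing
the requirement.
\begin{enumerate}
\item[(i)] (\emph{Quenched conditional sampling}) The population keeps its law,
and only the sample is conditioned.
\item[(ii)] (\emph{Averaged conditional sampling}) The population and the sample
are conditioned jointly.
\end{enumerate}
Their main theorem says that in case (i) the rescaled family converges to a
size-biased killed Brownian CPP. Their proof, the only one we know, first obtains
the scaling limit of the Kingman comb near the origin. It then transfers this
limit to the sampled family through an $L^2$ limit theorem for the empirical
moments of the family sizes. The transfer requires a large deviation bound on the
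number of families and a uniform integrability argument. For $n=1$, see also
\cite[Corollary 1.3]{BB09} for the size of the family, and \cite{S13} for a
Brownian limit of the unordered genealogy.

Our proof needs none of these steps. We list the teeth of the sampled family from
the tallest down, and record their \emph{ranks} in the whole comb. Given the size
of the family, the gaps between these ranks are exactly i.i.d.\ geometric. The law
of the size itself is given by a weighted average of a bounded test function, to
which the law of large numbers and bounded convergence apply directly. It remains
to convert ranks into heights, and the tooth of rank $j$ has height about $2/j$.

Two of our ingredients are classical and also appear in \cite{LS19}: the estimate
$2/j$ just mentioned, and the representation of the family sizes by normalized
exponential variables (see \cite[Section 4.2]{A99}). The simplification comes from
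working inside the sampled family from the start, and from keeping the random
normalization of the sampling weights.

Section~\ref{sec:prelim} describes the limit through its ranked teeth, and
Section~\ref{sec:kingman} recalls the Kingman comb. The main result,
Theorem~\ref{thm:main}, is proved in Section~\ref{sec:main}. In
Section~\ref{sec:two} we deduce that the coalescence times of the sample are
asymptotically i.i.d.\ uniform (Theorem~\ref{thm:times}). We end by showing that
the total variation distance between (i) and (ii) tends to $0$
(Theorem~\ref{thm:averaged}), which proves the conjecture made in the introduction
of \cite{LS19}. All references to \cite{LS19} are to its arXiv version.

\section{Preliminaries: Combs and Ranked Teeth}\label{sec:prelim}

The integer $n\ge1$ is fixed. The symbol $\Rightarrow$ denotes convergence in law,
and spaces of sequences carry the product topology. The Gamma$(a,b)$ law has
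density proportional to $x^{a-1}e^{-bx}$. We use the following textbook fact on
spacings \cite[Section 4]{P65}.
\begin{itemize}
\item[(S)] Let $\xi_0,\dots,\xi_m$ be i.i.d.\ exponential variables with sum
$\Sigma_m$. Then $(\xi_i/\Sigma_m)_{0\le i\le m}$ is independent of $\Sigma_m$,
and is distributed as the successive lengths of the intervals into which $m$
independent uniform points cut $(0,1)$.
\end{itemize}

\subsection{Combs}

A \emph{comb} is a function $f:(0,\infty)\to[0,\infty)$ such that
$\{f\ge\delta\}\cap(0,A)$ is finite for all $\delta,A>0$. Its \emph{teeth} are the
pairs $(x,f(x))$ with $f(x)>0$. As in \cite{LS19}, combs carry the topology
generated by the maps
\[
f\longmapsto\sum_{x:f(x)>0}\varphi(x,f(x)),
\]
where $\varphi$ is bounded and continuous on $(0,\infty)^2$ and vanishes outside
some set $(0,A)\times(\delta,\infty)$. The comb distance (for $x<y$), the killing
operator and the scaling operator\footnote{The formula for $S_\eps$ displayed in
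\cite{LS19} has $\eps^{-1}x$ in place of $\eps x$. This is a misprint: the operator
used there divides both coordinates of each tooth by $\eps$, as here.} are
\[
d_f(x,y):=\sup_{(x,y)}f,\qquad k_t(f):=f\one_{(0,t)},\qquad
S_\eps(f)(x):=\eps^{-1}f(\eps x).
\]

Let $L>0$, let $h=(h_k)_{k\ge1}$ be a positive sequence decreasing to $0$, and let
$u=(u_k)_{k\ge1}$ be distinct points of $(0,1)$. The comb with length $L$, ranked
heights $h$ and relative positions $u$ is
\[
\Phi(L,h,u):=\sum_{k\ge1}h_k\one_{\{Lu_k\}}.
\]
The map $\Phi$ is continuous. Indeed, for $\varphi$ and $\delta$ as above, the open
sets $\{h_K<\delta\}$, $K\ge1$, cover its domain, and on $\{h_K<\delta\}$ the sum
$\sum_k\varphi(Lu_k,h_k)$ reduces to its first $K-1$ terms.

\subsection{The Limiting Comb}

Let $\cM$ be the comb whose teeth form a Poisson point process on
$(0,\infty)\times(0,1)$ with intensity $2t^{-2}\,dx\,dt$. This is the Brownian CPP
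restricted to heights below $1$. Let $\cL_n$ be an independent Gamma$(n+1,2)$
variable.

Let $(G_k)_{k\ge0}$ be a random walk with standard exponential steps, started from
an independent Gamma$(n+1,1)$ variable $G_0$.

\begin{lemma}\label{lem:limit}
If $U$ is an i.i.d.\ uniform sequence on $(0,1)$, independent of $(G_k)$, then
\[
\bigl(k_{\cL_n}(\cM),\,\cL_n\bigr)\ \overset{d}{=}\
\Bigl(\Phi\bigl(G_0/2,\,(G_0/G_k)_{k\ge1},\,U\bigr),\ G_0/2\Bigr).
\]
\end{lemma}

\begin{proof}
Take $G_0:=2\cL_n$ and condition on it. The map
$(x,t)\mapsto(x/\cL_n,\,G_0/t)$ has Jacobian $2t^{-2}$ in absolute value. It
therefore sends the teeth of $k_{\cL_n}(\cM)$ to a Poisson point process of unit
intensity on $(0,1)\times(G_0,\infty)$. Listed by increasing second coordinate, the
atoms of this process are distributed as $(U_k,G_k)_{k\ge1}$.
\end{proof}

\section{The Kingman Comb at Small Depths}\label{sec:kingman}

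Let $(e_k)_{k\ge2}$ be independent exponential variables with rates $\binom k2$,
and let $(V_j)_{j\ge1}$ be an independent i.i.d.\ uniform sequence on $(0,1)$. The
\emph{Kingman comb}, a construction going back to \cite{K82}, is
\[
C:=\sum_{j\ge1}T_j\one_{\{V_j\}},\qquad\text{where}\quad T_j:=\sum_{k>j}e_k.
\]
The theorem of Lambert and Schertzer is a statement about $C$. The interpretation
of $C$ as the genealogy of the Fleming--Viot flow is not used in our proof, but it
is justified in the appendix for completeness.

Let $m_\eps:=\#\{j:T_j>\eps\}$. The following lemma is well known \cite{A99}.

\begin{lemma}\label{lem:clock}
Almost surely, $jT_j\to2$ as $j\to\infty$, and $\eps m_\eps\to2$ as $\eps\to0$.
\end{lemma}

\begin{proof}
Put $w_k:=2/(k(k-1))$ and $D_k:=\sum_{i=2}^k(e_i/w_i-1)$. The $e_i/w_i$ are i.i.d.\
with mean $1$, so $D_k=o(k)$ almost surely. Since $\sum_{k>j}w_k=2/j$ and
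$w_k-w_{k+1}=O(k^{-3})$, summation by parts gives
\[
T_j-\frac2j=\sum_{k>j}w_k(D_k-D_{k-1})
=-w_{j+1}D_j+\sum_{k>j}(w_k-w_{k+1})D_k=o(1/j).
\]
The second limit follows, because $m_\eps\to\infty$ and
$T_{m_\eps+1}\le\eps<T_{m_\eps}$.
\end{proof}

\section{Conditional Sampling and Convergence of the Sampled Block}\label{sec:main}

The teeth of $C$ higher than $\eps$ stand at $V_1,\dots,V_{m_\eps}$. They cut
$(0,1)$ into $m_\eps+1$ intervals, called \emph{blocks}, which are the families of
depth $\eps$. Given $C$, choose a block $(a,a+l)$ with probability proportional to
the $n$-th power of its length. This is the law of the block occupied by $n$
independent uniform points conditioned, given $C$, to share a block. Set
\[
l_{n,\eps}:=l,\qquad M_{n,\eps}:=k_l\bigl(C(a+\cdot)\bigr).
\]

\begin{theorem}[{\cite[Theorem 4.1]{LS19}}]\label{thm:main}
As $\eps\to0$,
\[
\bigl(S_\eps(M_{n,\eps}),\ \eps^{-1}l_{n,\eps}\bigr)\ \Longrightarrow\
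\bigl(k_{\cL_n}(\cM),\ \cL_n\bigr).
\]
\end{theorem}

\subsection{The Ranks of the Teeth in the Sampled Block}

We begin with a statement about uniform points alone. Fix $m\ge0$ and cut $(0,1)$
at $V_1,\dots,V_m$. Given $(V_j)$, choose one of the resulting intervals,
$(a,a+l)$, with probability proportional to $l^n$. Put $J_0:=m$, let
$J_1<J_2<\cdots$ be the indices $j>m$ such that $V_j\in(a,a+l)$, and put
$U_k:=(V_{J_k}-a)/l$ for $k\ge1$.

\begin{lemma}\label{lem:ranks}
The sequence $U=(U_k)$ is i.i.d.\ uniform and independent of $(l,(J_k))$. Moreover,
$(lJ_k)_{k\ge0}\Rightarrow(G_k)_{k\ge0}$ as $m\to\infty$.
\end{lemma}

\begin{proof}
By (S), $l$ has the law of $\xi_I/\Sigma_m$, where the $\xi_i$ are i.i.d.\ standard
exponential and $I\in\{0,\dots,m\}$ is chosen with weights $\xi_i^n$. For every
bounded measurable $g$,
\[
\E\,g(\xi_I)=\E\left[\frac{\sum_{i=0}^m\xi_i^n\,g(\xi_i)}{\sum_{i=0}^m\xi_i^n}\right]
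\ \longrightarrow\ \frac{\E[\xi_0^n\,g(\xi_0)]}{\E[\xi_0^n]}=\E\,g(G_0),
\]
because the ratio in brackets is bounded by $\|g\|_\infty$ and converges almost
surely, by the strong law of large numbers. As $\Sigma_m/m\to1$, we obtain
$lm\Rightarrow G_0$. In particular $l\to0$ in probability.

The points $(V_j)_{j>m}$ are independent of $(a,l)$. Given $(a,l)$, each of them
falls in $(a,a+l)$ independently with probability $l$, and is then uniform there.
So, given $(a,l)$, the gaps $J_k-J_{k-1}$ are i.i.d.\ geometric with parameter $l$,
and $U$ is an independent i.i.d.\ uniform sequence. This proves the first
assertion. It also shows that, for $x_0,\dots,x_r>0$,
\begin{align*}
\P\bigl(lJ_0>x_0,\ l(J_k-J_{k-1})>x_k\text{ for }1\le k\le r\bigr)
&=\E\Bigl[\one_{\{lm>x_0\}}\prod_{k=1}^r(1-l)^{\lfloor x_k/l\rfloor}\Bigr]\\
&\longrightarrow\ \P(G_0>x_0)\prod_{k=1}^re^{-x_k},
\end{align*}
which is the second assertion.
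\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Conditionally on $T=(T_j)$, the sampled block is the interval of
Lemma~\ref{lem:ranks} with $m=m_\eps$. In the notation of that lemma,
\begin{equation}\label{eq:exact}
S_\eps(M_{n,\eps})=\Phi\bigl(l/\eps,\ (T_{J_k}/\eps)_{k\ge1},\ U\bigr),
\end{equation}
where $U$ is i.i.d.\ uniform and independent of $(T,l,(J_k))$. Since
$m_\eps\to\infty$ almost surely, the lemma gives
$(lJ_k)_{k\ge0}\Rightarrow(G_k)_{k\ge0}$ as $\eps\to0$. This holds conditionally on
$T$, and hence unconditionally by bounded convergence. As soon as $m_\eps\ge1$, we
can write
\[
\frac l\eps=\frac{lJ_0}{\eps m_\eps},\qquad
\frac{T_{J_k}}{\eps}=\frac{J_kT_{J_k}}{\eps m_\eps}\cdot\frac{lJ_0}{lJ_k}.
\]
As $J_k>m_\eps$, Lemma~\ref{lem:clock} shows that $\eps m_\eps$ and every
$J_kT_{J_k}$ tend to $2$ in probability. By Slutsky's lemma,
\begin{equation}\label{eq:heights}
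\bigl(l/\eps,\ (T_{J_k}/\eps)_{k\ge1}\bigr)\ \Longrightarrow\
\bigl(G_0/2,\ (G_0/G_k)_{k\ge1}\bigr).
\end{equation}
Append the independent sequence $U$ to both sides and apply the continuous map
$(L,h,u)\mapsto(\Phi(L,h,u),L)$. By \eqref{eq:exact} and Lemma~\ref{lem:limit},
the resulting convergence is the theorem. \qed

\begin{remark}
The proof applies to any decreasing sequence of heights that is independent of
$(V_j)$ and satisfies $jT_j\to2$ almost surely. It also allows any real exponent
$n\ge0$.
\end{remark}

\section{Consequences for the Two Conditional Samplings}\label{sec:two}

In this section $n\ge2$. For $n=1$ there is no coalescence time, and the two
sampling schemes coincide.

\subsection{Quenched Conditional Sampling}

Once the block $(a,a+l)$ is chosen, the sampled individuals are independent and
uniform in it. From left to right they are the points $a+lW_i$, where
$W_1<\dots<W_n$ are uniform order statistics on $(0,1)$, independent of $C$ and of
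the block. Their coalescence times are $H_i^\eps:=d_C(a+lW_i,a+lW_{i+1})$, for
$1\le i<n$.

\begin{theorem}[{\cite[Theorem 5.1]{LS19}}]\label{thm:times}
As $\eps\to0$, the vector $(H_i^\eps/\eps)_{1\le i<n}$ converges in law to the
uniform distribution on $(0,1)^{n-1}$.
\end{theorem}

\begin{proof}
We have $H_i^\eps=T_{J_{K_i}}$, where $K_i:=\min\{k:W_i<U_k<W_{i+1}\}$. The vector
$(K_i)$ is independent of $(T_{J_k})_{k\ge1}$, and its law does not depend on
$\eps$. So \eqref{eq:heights} and Lemma~\ref{lem:limit} give
\[
(H_i^\eps/\eps)_{i<n}\ \Longrightarrow\ (G_0/G_{K_i})_{i<n}
\ \overset{d}{=}\ \bigl(d_{\cM}(\cL_nW_i,\cL_nW_{i+1})\bigr)_{i<n}.
\]
We identify this law as in \cite[Lemma 5.3]{LS19}. By (S), the lengths
$\cL_n(W_{i+1}-W_i)$ are i.i.d.\ exponential with rate $2$. Since $\cM$ is Poisson
and independent of $(\cL_n,W)$, the $n-1$ distances are independent. Each is at
most $t\in(0,1)$ with probability
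$\int_0^\infty2e^{-2x}\,e^{-2x(1/t-1)}\,dx=t$.
\end{proof}

\subsection{Averaged Conditional Sampling}

Let $X=(X_1,\dots,X_n)$ be i.i.d.\ uniform points, independent of $C$, and let
$A_\eps$ be the event that they lie in a single block. Then
$Z_\eps:=\P(A_\eps\mid C)$ is the sum of the $n$-th powers of the block lengths.
With respect to the unconditioned law of $(C,X)$, the quenched law $Q_\eps$ has
density $\one_{A_\eps}/Z_\eps$, and the averaged law $\bar Q_\eps$ has density
$\one_{A_\eps}/\P(A_\eps)$.

\begin{theorem}\label{thm:averaged}
As $\eps\to0$, $d_{\mathrm{TV}}(Q_\eps,\bar Q_\eps)\to0$. Consequently,
Theorems~\ref{thm:main} and~\ref{thm:times} also hold under averaged conditional
sampling.
\end{theorem}

\begin{proof}
Put $c_\eps:=n!\,(\eps/2)^{n-1}$. By (S), given $m_\eps=m$, the variable $Z_\eps$
has the law of $\Sigma_m^{-n}\sum_{i=0}^m\xi_i^n$, which is almost surely
equivalent to $n!\,m^{1-n}$ as $m\to\infty$. With Lemma~\ref{lem:clock}, this shows
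that $Z_\eps/c_\eps\to1$ in probability.

The genealogy of $X$ in $C$ is the Kingman $n$-coalescent (\cite{K82}; see also
\cite[Section 4.1.3]{B06}), so its depth has the law of $e_2+\dots+e_n$. Bounding
the density of each $e_k$ by $\binom k2$, we get
\[
\P(A_\eps)=\P(e_2+\dots+e_n\le\eps)
\le\frac{\eps^{n-1}}{(n-1)!}\prod_{k=2}^n\binom k2=c_\eps.
\]
Hence, by conditioning on $C$ and then by bounded convergence,
\[
d_{\mathrm{TV}}(Q_\eps,\bar Q_\eps)
=\E\Bigl[\one_{A_\eps}\Bigl(\frac1{Z_\eps}-\frac1{\P(A_\eps)}\Bigr)^{+}\Bigr]
\le\E\Bigl[\Bigl(1-\frac{Z_\eps}{c_\eps}\Bigr)^{+}\Bigr]\longrightarrow0.
\qedhere
\]
\end{proof}

\appendix
\section{The Kingman Comb and the Flow of Bridges}

The standard Fleming--Viot flow \cite{BL03} is a family $(B_{s,t})_{s<t}$ of random
non-decreasing step functions on $[0,1]$ that fix $0$ and $1$. It has stationary
independent increments, and $B_{r,t}=B_{s,t}\circ B_{r,s}$ almost surely for
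$r<s<t$. Given their number, the jumps of $B_{s,t}$ have i.i.d.\ uniform locations,
and their sizes form an independent Dirichlet$(1,\dots,1)$ vector.

Let $R_t$ be the set of values of $B_{-t,0}$ in $(0,1)$. The components of
$(0,1)\setminus R_t$ are the families of depth $t$. By \cite{BL03}, these families
induce the Kingman coalescent on an i.i.d.\ uniform sample. In particular,
$(\#R_t)_{t>0}$ has the finite-dimensional laws of $(m_t)_{t>0}$. The next
statement identifies the ordered genealogy of the flow with $C$. It is a form of
\cite[Proposition 3.1]{LS19}; see \cite{FLS21} for more general flows.

\begin{proposition}
The processes $(R_t)_{t>0}$ and $(\{C>t\})_{t>0}$ have the same finite-dimensional
laws.
\end{proposition}

\begin{proof}
Let $0<t_1<\dots<t_r$ and $c_i:=\#R_{t_i}$. It suffices to show that, given
$(c_i)$, the family $(R_{t_i})_i$ is distributed as $(\{V_1,\dots,V_{c_i}\})_i$. We
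use induction on $r$. The case $r=1$ is the Dirichlet law of the jump sizes.

For $r\ge2$, put $B:=B_{-t_1,0}$. For $i\ge2$, let $R_i'$ be the set of values of
$B_{-t_i,-t_1}$ in $(0,1)$, so that $R_{t_i}=B(R_i')\cap(0,1)$. By the induction
hypothesis we may take $R_i'=\{Y_1,\dots,Y_{c_i'}\}$, where $Y$ is an i.i.d.\
uniform sequence and $Y$, $(c_i')$ and $B$ are independent.

Condition on $c_1$. The points of $R_{t_1}$ are the values of $B$ on the $c_1$ gaps
between its consecutive jumps. These gaps are independent of $R_{t_1}$ and have
exchangeable lengths, and $c_i$ is the number of gaps visited by
$Y_1,\dots,Y_{c_i'}$. By symmetry, the order in which $Y$ first visits the gaps is
a uniform permutation, and this permutation, the vector $(c_2,\dots,c_r)$ and the
set $R_{t_1}$ are independent. Listing $R_{t_1}$ in that order therefore gives
$c_1$ i.i.d.\ uniform variables, independent of $(c_2,\dots,c_r)$. The first $c_i$
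of them form $R_{t_i}$.
\end{proof}

\end{document}
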